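\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\X{{\mathcal X}}
\def\Z{{\mathbb Z}}
\def\G{{\Gamma}}

\begin{document}

\title{A short construction of a hyperbolic $Out(F_n)$-complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using train tracks and Stallings folds, we give a short proof of the theorem
of Bestvina and Feighn that $Out(F_n)$ acts on a hyperbolic graph in which
prescribed fully irreducible automorphisms have positive translation length.
One graph serves for all of them.
\end{abstract}

\section{Introduction}

Much of the geometry of a mapping class group is seen through its action on
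the curve complex, which Masur and Minsky proved to be hyperbolic \cite{MM}.
Bestvina and Feighn \cite{BF10} found a substitute for this action for
$Out(F_n)$, with fully irreducible automorphisms in place of pseudo-Anosov
classes. We give an elementary proof of their theorem.

Throughout, $n\geq 2$ and proper free factors are nontrivial. An element of
$Out(F_n)$ is {\it fully irreducible} if no positive power of it preserves the
conjugacy class of a proper free factor.

\begin{main}
The group $Out(F_n)$ acts isometrically on a connected $\delta$-hyperbolic
graph $\X$ in such a way that
\begin{itemize}
\item every simplicial tree in compactified Outer space has a stabilizer with
  bounded orbits,
\item so does every conjugacy class of proper free factors, and
\item every fully irreducible element has positive translation length.
\end{itemize}
\end{main}

In \cite{BF10} the graph depends on a finite list of fully irreducible
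elements, and the last assertion is made for that list. The proof there uses
north-south dynamics on compactified Outer space \cite{LL} and on currents,
and the pairing between the two \cite{KL}. Two other routes have appeared
since, and both can give a single graph. One is through the hyperbolicity of
the free factor complex \cite{BF14}, which also follows from that of the free
splitting complex \cite{HM,HH,KR}. The other starts from Algom-Kfir's theorem
that axes in Outer space are strongly contracting \cite{AK} and applies a
general construction for contracting axes \cite{BBF,PZ,Zb}.

We use none of these results. Apart from basic facts on free groups, graphs
and trees, we quote the existence of train track maps, bounded cancellation,
and the fact that the injective hull of a hyperbolic metric space is
hyperbolic. The proof involves no currents, limiting trees or Nielsen paths,
and geometric automorphisms are not a special case.

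The idea is as follows. A train track map for $f$ assigns a height to each
conjugacy class lying in a proper free factor. Two classes of very different
heights cannot share a long subword. Otherwise, folding would produce a graph
with a long edge that is crossed both by a legal line and by a line with no
long legal segment. This forces an inequality between word lengths, and the
inequality prevents the annuli defined by any two height functions from
crossing. Counting nested annuli then gives a hyperbolic metric.

Section 2 passes from annuli to a graph, Section 3 contains what we need about
words and folds, and Section 4 proves the theorem.

{\bf Sources of the ideas.} Counting nested annuli is Bowditch's method
\cite{Bo}, as in \cite{BF10}. Applying it to points in place of triples, and
then taking the injective hull, follows the work on chains of walls in
\cite{Ge,PSZ,PZ}. The closest precedent for Section 4 is \cite{AK}, where it
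is shown with Whitehead graphs that a primitive class cannot contain long
leaf segments of both laminations of $f$, and length estimates are deduced.
Propositions \ref{separation} and \ref{comparison} are variants of those
statements. The shortcut is to get them from one folding argument and one
train track map. Our height resembles the left projection of \cite{BF14}, the
attracting leaf and Lemma \ref{persist} go back to \cite{BFH}, and bad lines
appear in \cite{BF10}. Replacing Whitehead's lemma by folds is in the spirit
of \cite{HW}.

\section{From annuli to a hyperbolic graph}

Let a group $G$ act on a connected graph with vertex set $M$.

\subsection{Chains of annuli}

An {\it annulus} is a pair $A=(A^-,A^+)$ of disjoint subsets of $M$, its {\it
sides}. Let $\A$ be a $G$-invariant set of annuli, closed under exchanging
sides, that satisfies two axioms.

\begin{enumerate}
\item[(A1)] No edge joins the two sides of an annulus in $\A$.
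\item[(A2)] No $A,B\in\A$ {\it cross}; that is, one of the four sets
  $A^\pm\cap B^\pm$ is empty.
\end{enumerate}

Write $A<B$ if $A^+\cup B^-=M$. This implies $A^-\subset B^-$ and
$B^+\subset A^+$. A {\it chain} $A_1<\cdots<A_m$ in $\A$ {\it separates} $U$
from $V$ if $U\subset A_1^-$ and $V\subset A_m^+$. Let $(U|V)=(V|U)$ be the
supremum of the lengths of such chains. We write $(x|yz)$ for
$(\{x\}|\{y,z\})$, and so on.

\begin{lemma}\label{chains}
For all $w,x,y,z\in M$:
\begin{enumerate}
\item[(1)] $(x|y)\leq (x|yz)+(xz|y)+1$,
\item[(2)] $(x|y)\geq (x|yz)+(xz|y)-2$,
\item[(3)] $(w|xz)\geq\min\{(w|xy),(w|yz)\}-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a chain separating $x$ from $y$, let $i$ be the last index with
$z\in A_i^+$, or $0$ if there is none. The first $i$ annuli separate $x$ from
$\{y,z\}$. Those from $A_{i+2}$ onwards separate $\{x,z\}$ from $y$.

(2) Let $A_1<\cdots<A_m$ separate $x$ from $\{y,z\}$, and let $B_1<\cdots<B_l$
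separate $\{x,z\}$ from $y$. We may assume $m,l\geq2$. A point $u$ outside
$A_{m-1}^+\cup B_2^-$ would lie in $A_m^-\cap B_1^+$, and then $x,y,z,u$ would
show that $A_m$ and $B_1$ cross. So $A_1<\cdots<A_{m-1}<B_2<\cdots<B_l$ is a
chain, and it separates $x$ from $y$.

(3) Let $A_1<\cdots<A_m$ separate $w$ from $\{x,y\}$, and let $B_1<\cdots<B_m$
separate $w$ from $\{y,z\}$, with $m\geq2$. If $z\in A_{m-1}^+$ or
$x\in B_{m-1}^+$, then $(w|xz)\geq m-1$. Otherwise $z\in A_m^-$ and
$x\in B_m^-$, and $w,x,y,z$ show that $A_m$ and $B_m$ cross.
\end{proof}

\subsection{The graph}

Put $d(x,y)=(x|y)+1$ for $x\neq y$, and $d(x,x)=0$. By Lemma \ref{chains}(1),
$d$ satisfies the triangle inequality. By (A1), adjacent vertices are at
distance $1$. So $d$ is a finite $G$-invariant metric, bounded above by the
graph metric.

\begin{prop}\label{graph}
The space $(M,d)$ embeds isometrically and equivariantly in a connected
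hyperbolic graph $\X$ on which $G$ acts isometrically.
\end{prop}

\begin{proof}
By Lemma \ref{chains}(1,2), $d(x,y)$ is within $2$ of $(x|yw)+(y|xw)$ for
every $w$. Apply this to the three terms of the Gromov product
$(x\cdot y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$. We find that $(x\cdot y)_w$ is
within $3$ of $(w|xy)$. By Lemma \ref{chains}(3),
$$(x\cdot z)_w\geq\min\{(x\cdot y)_w,(y\cdot z)_w\}-7
\qquad\mbox{for all }w,x,y,z.$$
Every metric space embeds isometrically in its injective hull $E$. This is a
geodesic space, isometric group actions extend to it canonically, and it
inherits the displayed inequality \cite[Proposition 1.3 and Section 3]{La}.
Let $\X$ have vertex set $E$, and join distinct points at distance at most $1$.
Since $E$ is geodesic, the distance between vertices of $\X$ is their distance
in $E$ rounded up. So $\X$ is connected and hyperbolic, and its metric
restricts to $d$ on $M$.
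\end{proof}

\section{Simple classes}

A nontrivial conjugacy class in $F_n$ is {\it simple} if it meets a proper free
factor. Let $\C$ be the graph whose vertices are the simple classes, two being
adjacent if, for some decomposition $F_n=P*Q$ into proper free factors, each
of them meets $P$ or $Q$. Denote its metric by $d_\C$. The word length of a
conjugacy class $\gamma$ in a basis $x=(x_1,\dots,x_n)$ is written
$|\gamma|_x$. When a basis is used as a vertex of $\C$, we mean the class of
its first element.

\subsection{Folds}

A {\it marked graph} is a finite connected graph without vertices of valence
one, with fundamental group identified with $F_n$. Lengths count edges. After
erasing its vertices of valence two, a marked graph has at most $3n-3$ edges,
called {\it natural edges}. A {\it circle} is an embedded loop. A nontrivial
class is {\it short} in a marked graph if it is represented by a loop that
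crosses some edge at most once.

\begin{lemma}\label{short}
The classes that are short in a marked graph $\G$ are simple, and form a set
of diameter at most $3$ in $\C$.
\end{lemma}

\begin{proof}
An edge $e$ determines a decomposition $F_n=P*Q$. If $e$ separates, the
factors come from its two sides. If not, $P=\pi_1(\G-e)$, and $Q$ may be
generated by any given loop that crosses $e$ once. So a class crossing $e$ at
most once is simple, and is within distance $1$ of each circle that misses
$e$. Such circles exist because $n\geq2$. Finally, every circle misses some
edge, so the same argument puts any two circles within distance $1$.
\end{proof}

Fix a marked graph $H$. A {\it line} is a biinfinite reduced edge path in $H$,
and its finite subpaths are its {\it segments}. We ignore their orientations.
A nontrivial class $\gamma$ is represented by a reduced loop, of length
$|\gamma|_H$. We identify $\gamma$ with the resulting periodic line when
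speaking of segments.

A finite graph mapping to $H$, edges to edges, {\it carries} the paths, loops
and lines that lift to it. If it carries all segments of a line, then by
compactness it carries the line. We use two kinds of such graphs.
\begin{itemize}
\item For a free factor $P\neq1$, let $H_P$ be the core of the corresponding
  cover of $H$. We say that $P$ carries whatever $H_P$ carries.
\item A {\it graph over $H$} is a marked graph $\G$ with a map to $H$ that
  sends edges to edges and respects the markings. In particular, the map is a
  homotopy equivalence.
\end{itemize}
If a line lifts to $H_P$ and the lift misses an edge, then the line is carried
by a proper free factor of $P$. Likewise, if its lift to a graph over $H$
misses an edge, then it is carried by a proper free factor of $F_n$.

Given $F_n=P*Q$, wedge the based Stallings graphs of $P$ and $Q$ at their base
points. The result is a graph $\G(P,Q)$ over $H$ that contains $H_P$ and $H_Q$
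as proper subgraphs. The next lemma is Stallings' folding algorithm \cite{St}.

\begin{lemma}\label{fold}
Every graph over $H$ begins a sequence $\G_0,\G_1,\dots,\G_k=H$ of graphs over
$H$ such that:
\begin{enumerate}
\item[(1)] $\G_{i+1}$ has one or two edges fewer than $\G_i$,
\item[(2)] $\G_{i+1}$ carries every line and reduced loop that $\G_i$ carries,
\item[(3)] every circle of $\G_i$ is short in $\G_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\G_i\to H$ is an immersion, it is an isomorphism. Otherwise two edges
leaving a vertex $v$ have the same image. Their other endpoints are distinct,
since the map is $\pi_1$-injective, so identifying the two edges is a homotopy
equivalence. If $v$ now has valence one, delete it and the folded edge. No
vertex of valence one remains, and we call the result $\G_{i+1}$. Lifts of
lines and reduced loops stay reduced, so they miss the deleted edge. A circle
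of $\G_i$ still crosses each edge other than the folded one at most once.
\end{proof}

Every simple class is short in some $\G(P,Q)$. So Lemmas \ref{short} and
\ref{fold} show that $\C$ is connected.

\subsection{Two length estimates}

\begin{lemma}\label{shorten}
For every $K\geq1$ there is $D$ with the following property. If $x$ is a basis
and $\gamma$ is a simple class with $d_\C(x,\gamma)>D$, then some basis $y$
has $d_\C(x,y)\leq D$ and $|\gamma|_y\leq|\gamma|_x/K$.
\end{lemma}

\begin{proof}
Choose $D$ so that the finitely many simple classes of $x$-length less than
$3nK$ are within $D-3$ of $x$. By symmetry, $D$ does not depend on $x$. Let $H$
be the rose of $x$. Call a graph over $H$ {\it thin} if it has a circle of
length less than $3nK$. By Lemma \ref{short}, every class that is short in a
thin graph is within $D$ of $x$.

Write $F_n=P*Q$ with $\gamma$ meeting $P$, and fold $\G_0=\G(P,Q)$ to $H$. The
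rose is thin. The graph $\G_0$ is not, because $\gamma$ is short in it. Choose
$i$ so that $\G_{i+1}$ is thin and $\G_i$ is not. By Lemma \ref{fold}(3), all
circles of $\G_i$ are within $D$ of $x$.

The natural edges of $\G_i$ of length less than $K$ form a forest. Extend it to
a maximal tree made of natural edges. The remaining natural edges define a
basis $y$ whose elements are conjugate to circles, so $d_\C(x,y)\leq D$. The
reduced loop of $\gamma$ lifts to a loop of length $|\gamma|_x$ in $\G_i$. This
loop crosses the remaining natural edges $|\gamma|_y$ times, and each of them
has length at least $K$.
\end{proof}

\begin{lemma}\label{count}
Let $H$ be a marked graph and $y$ a basis. Suppose that, in $H$, a nontrivial
class $\gamma$ shares no segment of length $N$ with any of
$y_1,\dots,y_n,y_1y_2,\dots,y_1y_n$. Then $|\gamma|_H\leq 4nN|\gamma|_y$.
\end{lemma}

\begin{proof}
Let $Y$ be the union of the axes of these $2n-1$ elements in the universal
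cover of $H$. If the axes of $y_1$ and $y_i$ are disjoint, the axis of
$y_1y_i$ meets both, so $Y$ is connected. Also, $Y$ meets each $y_i^{\pm1}Y$.
Represent $\gamma$ by a word $g=s_1\cdots s_k$ in $y$ with $k=|\gamma|_y$. Then
$$Y\cup s_1Y\cup s_1s_2Y\cup\cdots\cup gY$$
is connected and contains a point together with its $g$-translate. It
therefore contains $|\gamma|_H$ edges of the axis of $g$. But it is a union of
at most $(k+1)(2n-1)\leq4nk$ axes, each of which has fewer than $N$ edges in
common with the axis of $g$.
\end{proof}

\section{The graph for $Out(F_n)$}

Let $f$ be fully irreducible. We will show that $f$ has positive translation
length in a graph that does not depend on $f$, so we may replace $f$ by a
positive power.

\subsection{Train tracks}

For a map $\rho:H\to H$, a path is {\it legal} if its images under $\rho^j$,
$j\geq0$, are all reduced. By Bestvina and Handel \cite{BH}, $f$ is represented
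by a self-map $\rho$ of a marked graph $H$ that sends vertices to vertices and
for which every edge is legal. Some power of its transition matrix is positive
(see \cite[Section 2]{Ka}). After passing to a power, each $\rho(e)$ crosses
every edge, and some edge $e_0$ has $\rho(e_0)=ue_0v$ with $u,v$ nontrivial
paths. The nested segments $\rho^j(e_0)$ then exhaust a legal line $\lambda$.

The automorphism $f$ permutes lines: $f(\ell)$ is $\rho(\ell)$ pulled tight. If
$P$ carries $\ell$, then $f(P)$ carries $f(\ell)$. Note that
$f(\lambda)=\lambda$.

Bounded cancellation \cite{Co} provides $b\geq1$ with the following property.
If $\sigma$ is a segment of $\ell$, then tightening $\rho(\sigma)$ and removing
$b$ edges from each end leaves a segment of $f(\ell)$. In particular, $f$ is
continuous on lines: given a segment of $f(\ell)$, it occurs in $f(\ell')$ for
every line $\ell'$ containing a suitable segment of $\ell$.

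Put $c=2b+1$. Call a line {\it expanding} if it has a legal segment of length
$c$. Call $\ell$ {\it bad} if none of the lines $f^j(\ell)$, $j\geq0$, is
expanding.

\begin{lemma}\label{persist}
If $\ell$ is expanding and $j\geq1$, then $f^j(\ell)$ is expanding and contains
$\rho^{j-1}(e_0)$.
\end{lemma}

\begin{proof}
The map $\rho$ at least doubles the lengths of legal paths. So if $\ell$ has a
legal segment consisting of $\tau$ with $b$ more edges at each end, then
$f(\ell)$ has one consisting of $\rho(\tau)$ with $b$ more edges at each end.
Iterate, starting with $\tau$ a single edge.
\end{proof}

\begin{lemma}\label{fill}
No proper free factor carries $\lambda$ or a bad line.
\end{lemma}

\begin{proof}
Let $P$ be a free factor of least rank that carries $\lambda$. Then $f(P)$ also
carries $\lambda$, and so does a component of the fiber product of $H_P$ and
$H_{f(P)}$. Thus $\lambda$ is carried by the intersection of $P$ with a
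conjugate of $f(P)$. By Kurosh's theorem this intersection is a free factor of
both, and by minimality it equals both. Full irreducibility gives $P=F_n$.

Now let $P$ have least rank among free factors that carry some bad line, and
let $\ell$ be such a line. Let $k$ be the number of edges of $H_P$, and write
$H_j=H_{f^j(P)}$ for $j\geq0$. The line $f^j(\ell)$ is bad and lifts to $H_j$.
By minimality the lift crosses every edge.

The composition of $H_P\to H$ with $\rho^j$ lifts to the cover of $H$
associated with $f^j(P)$. This lift is $\pi_1$-surjective, so its image
contains the core $H_j$. Each edge of $H_P$ maps to a legal path, which meets
the core in a subpath. Hence $H_j$ is a union of at most $k$ legal paths. Cut
$H_j$ at their endpoints and at its vertices of valence at least three. This
gives at most $3n+2k$ arcs. Each arc is legal and is crossed by $f^j(\ell)$, so
it has length less than $c$.

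The graphs $H_j$ therefore have bounded size, and the factors $f^j(P)$ fall
into finitely many conjugacy classes. Again $P=F_n$.
\end{proof}

\subsection{Heights}

Define the {\it height} of a simple class $\gamma$ by
$$h(\gamma)=\max\{j\in\Z\mid f^{-j}(\gamma)\mbox{ is expanding}\}.$$
The set on the right is nonempty, since $\gamma$ is not bad by Lemma
\ref{fill}. It is bounded above, since otherwise $\gamma$ would contain every
$\rho^j(e_0)$ by Lemma \ref{persist}, and a proper free factor would carry
$\lambda$. Clearly $h(f(\gamma))=h(\gamma)+1$.

The following is the main step.

\begin{prop}\label{separation}
There is $N\geq1$ such that simple classes $\alpha,\beta$ with $h(\alpha)\geq N$
and $h(\beta)\leq-N$ are not adjacent in $\C$ and share no segment of length
$N$ in $H$.
\end{prop}

\begin{proof}
Suppose that $\alpha_i,\beta_i$ is a counterexample for $N=i$, for each $i$.
Write $F_n=P_i*Q_i$ with $\alpha_i$ meeting $P_i$. If the two classes are
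adjacent, use a decomposition that witnesses this. In either case
$\G(P_i,Q_i)$ carries $\alpha_i$, and also a line $\ell_i$ that shares a
segment $\sigma_i$ of length $i$ with $\beta_i$. (Take $\ell_i=\beta_i$ in the
adjacent case and $\ell_i=\alpha_i$ otherwise.)

By Lemma \ref{persist}, $\alpha_i$ contains $\rho^{i-1}(e_0)$. So the size of
$H_{P_i}$ tends to infinity: otherwise one proper free factor would occur
infinitely often up to conjugacy, and would carry $\lambda$.

Fix an integer $m$ greater than both $3nc$ and the number of edges of $H$. For
large $i$, Lemma \ref{fold} folds $\G(P_i,Q_i)$ to a graph over $H$ with $m$ or
$m+1$ edges that still carries $\alpha_i$ and $\ell_i$. There are only finitely
many such graphs, so along a subsequence we always get the same graph $\G$.
Along a further subsequence the segments $\sigma_i$, based at middle vertices,
converge to a line $\ell$. Then $\G$ carries both $\lambda$ and $\ell$.

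The line $\ell$ is bad. Indeed, if $f^j(\ell)$ were expanding, then by
continuity so would be $f^j(\beta_i)$ for all large $i$ in the subsequence,
contrary to $h(\beta_i)\leq-i$.

By Lemma \ref{fill}, the lifts of $\lambda$ and $\ell$ both cross every edge of
$\G$, and hence every natural edge. Some natural edge has length at least $c$.
It maps to a segment of $\lambda$, which is legal, and this is also a segment
of the bad line $\ell$. This is a contradiction.
\end{proof}

Translating by powers of $f$, we see that $h$ changes by less than $2N$ along
each edge of $\C$. Let $x$ be a basis determined by a maximal tree in $H$, so
that $|\gamma|_x\leq|\gamma|_H$ for all $\gamma$.

\begin{prop}\label{comparison}
There is an integer $L\geq N$ such that $|\gamma|_x<|\gamma|_y$ whenever $y$ is
a basis, $\gamma$ is a simple class, and one of $h(y),h(\gamma)$ is at least
$L$ while the other is at most $-L$.
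\end{prop}

\begin{proof}
Take an integer $D$ from Lemma \ref{shorten} for $K=5nN$, and put
$L=N+2N(D+1)$. Then $d_\C(y,\gamma)>D$, so there is a basis $y'$ within $D$ of
$y$ with $|\gamma|_{y'}\leq|\gamma|_y/K$. The classes of $y'_i$ and $y'_1y'_i$
are within $D+1$ of $y$. Their heights therefore have the sign of $h(y)$ and
absolute value at least $N$. By Proposition \ref{separation}, they share no
segment of length $N$ with $\gamma$. Lemma \ref{count} gives
$$|\gamma|_x\leq|\gamma|_H\leq4nN|\gamma|_{y'}\leq\tfrac45|\gamma|_y.
\qedhere$$
\end{proof}

\subsection{Checking (A1) and (A2)}

Let $A$ be an annulus in the vertex set of $\C$. Say that a basis $x'$ {\it
beats} a basis $y$ {\it on} $A$ if $|\gamma|_{x'}<|\gamma|_y$ holds for all
$\gamma\in A^-$, or holds for all $\gamma\in A^+$. Let $\A$ consist of all
annuli $A$ such that
\begin{itemize}
\item no edge of $\C$ joins $A^-$ to $A^+$, and
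\item there are bases $x^1,x^2,x^3$ such that every basis is beaten on $A$ by
  $x^i$ for at least two values of $i$.
\end{itemize}
This definition involves no choices. So $\A$ is $Out(F_n)$-invariant. It is
closed under exchanging sides, and it satisfies (A1).

\begin{lemma}\label{nocross}
No two annuli in $\A$ cross.
\end{lemma}

\begin{proof}
Let $A,B\in\A$ have bases $x^i$ and $y^j$. Of the nine pairs $(i,j)$, there are
at most three for which $x^i$ fails to beat $y^j$ on $A$, and at most three for
which $y^j$ fails to beat $x^i$ on $B$. For any other pair we have
$|\gamma|_{x^i}<|\gamma|_{y^j}$ on a side of $A$, and the reverse inequality on
a side of $B$. These two sides are disjoint.
\end{proof}

\begin{lemma}\label{annulus}
The annulus $A_f=(\{h\leq-3L\},\{h\geq3L\})$ belongs to $\A$.
\end{lemma}

\begin{proof}
No edge joins its sides, by Proposition \ref{separation}. For the three bases
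take $f^t(x)$ with $t\in\{-2L,0,2L\}$, using any automorphism that represents
$f$. Given a basis $y$, at least two of these $t$ satisfy $|h(y)-t|\geq L$.
Suppose $h(y)\leq t-L$. Every $\gamma\in A_f^+$ has $h(\gamma)\geq t+L$, so
Proposition \ref{comparison}, applied to $f^{-t}(y)$ and $f^{-t}(\gamma)$,
gives $|\gamma|_{f^t(x)}<|\gamma|_y$. If $h(y)\geq t+L$, the same inequality
holds on $A_f^-$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{nocross}, Proposition \ref{graph} applies to $\C$ and $\A$. It
gives a connected hyperbolic graph $\X$ with an action of $Out(F_n)$. This
graph contains the simple classes, and its metric $d$ satisfies $d\leq d_\C$
on them.

Given a fully irreducible $f$, pass to a power as above and put $g=f^{6L}$.
Then $A_f<gA_f$. If $h(\gamma)=-3L$, the chain
$A_f<gA_f<\cdots<g^{m-1}A_f$ separates $\gamma$ from $g^m(\gamma)$, and it lies
in $\A$ by Lemma \ref{annulus}. So $d(\gamma,g^m(\gamma))\geq m$, and $f$ has
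positive translation length. The two statements on stabilizers are
Propositions \ref{factor} and \ref{tree} below.
\end{proof}

\subsection{Orbits}

Since $d\leq d_\C$, a subgroup has bounded orbits in $\X$ as soon as it
preserves a nonempty bounded set of vertices of $\C$.

\begin{prop}\label{factor}
The stabilizer of the conjugacy class of a proper free factor $P$ has bounded
orbits in $\X$.
\end{prop}

\begin{proof}
It preserves the set of nontrivial classes that meet $P$, and these are
pairwise adjacent.
\end{proof}

A simplicial tree $S$ in compactified Outer space is minimal, has no global
fixed point, and has trivial or cyclic edge stabilizers. Every element of its
stabilizer in $Out(F_n)$ is induced by a homothety of $S$ \cite{CM}. The last
case in the following proof is a classical fact about cyclic splittings
\cite{Sh,Sw}, for which we include a folding argument.

\begin{prop}\label{tree}
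The stabilizer of $S$ has bounded orbits in $\X$.
\end{prop}

\begin{proof}
Subdivide $S$ so that there are no inversions. If the action is free, the
stabilizer preserves the set of circles of $S/F_n$, which is bounded by Lemma
\ref{short}.

Suppose the action is not free but edge stabilizers are trivial. Any edge of
$S/F_n$ gives a decomposition $F_n=P*Q$ into proper free factors such that
each vertex group is conjugate into $P$ or $Q$. So the nontrivial elliptic
classes form a nonempty invariant set of diameter at most $1$.

Finally, suppose some edge stabilizer is nontrivial. The simple classes that
generate edge stabilizers form a finite invariant set, and we must show that
it is nonempty. Consider cocompact $F_n$-trees $T$ with trivial edge
stabilizers and an equivariant simplicial map $T\to S$. A subdivided Cayley
tree is an example. Choose one with the fewest orbits of edges. No edge maps
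to a vertex, since we could collapse its orbit. The map is not locally
injective, since it would then be an isomorphism by minimality of $S$. So two
edges $e\neq e'$ leaving a vertex $v$ have the same image.

If $e$ and $e'$ were in different orbits, folding them would reduce the number
of orbits and keep edge stabilizers trivial. Hence $e'=ge$ for some $g\neq1$.
As $S$ has no inversions, $g$ fixes the image of $e$ pointwise, and so $gv=v$.
The stabilizer of $v$ is a free factor, and it is proper because it fixes a
point of $S$. Free factors are closed under taking roots, so it contains the
whole cyclic stabilizer of the image of $e$. A generator of that stabilizer is
therefore simple.
\end{proof}

\begin{remark}
By Proposition \ref{factor}, the fully irreducible elements are exactly those
with positive translation length in $\X$. We have not reproved the
hyperbolicity of the free factor complex, nor the WPD property that
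\cite{BF10} establishes after its main theorem.
\end{remark}

\end{document}
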